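\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corl}[theorem]{Corollary}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title{Quasiconformal Stretching and Rotation Sets in Every Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar quasiconformal map can stretch and spiral at a prescribed nontrivial rate only on a small set, whose largest possible dimension was found by Astala, Iwaniec, Prause and Saksman. Bongers showed that such a set can have positive measure for a class of gauge functions at that dimension. We determine exactly which gauges have this property, for all exponents and with no regularity assumption, and we construct a single $K$-quasiconformal map which is extremal for all exponents and gauges at once. We also prove an endpoint form of the dimension bound, valid for every gauge with a constant depending only on $K$. It identifies the exact threshold for $\sigma$-finite measure when the stretching and rotation are prescribed up to a given error.
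\end{abstract}

\tableofcontents

\section{Introduction}

Fix $K>1$ and put $k=\frac{K-1}{K+1}$. A homeomorphism $f\in W^{1,2}_{\text{loc}}(\C)$ is $K$-quasiconformal if it solves $\partial_{\overline z}f=\mu\,\partial_z f$ with $\|\mu\|_\infty\le k$. Its stretching and rotation about $z$ at a scale $r<1$ are both recorded by the complex number
$$\tau_f(z,r)=\frac{\log\big(f(z+r)-f(z)\big)}{\log r},$$
where the logarithm is a continuous branch. For $\tau=\alpha(1+i\gamma)$, the \emph{stretching and rotation set} $E_f(\tau)$ consists of those $z$ for which $\tau_f(z,r_n)\to\tau$ along some sequence $r_n\to0$. Here $\alpha$ is the stretching exponent and $\gamma$ is the rate of rotation. We write $E_f^{\lim}(\tau)$ for the smaller set on which $\tau_f(z,r)\to\tau$ as $r\to0$.

Let $B_K$ be the open disk which has the segment $(1/K,K)$ as a diameter. Astala, Iwaniec, Prause and Saksman \cite{AIPS} showed that $E_f(\tau)$ is empty unless $\tau\in\overline{B_K}$, and they computed the multifractal spectrum.

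\begin{theorem}[\cite{AIPS}]\label{thm:AIPS}
For $\tau\in B_K$, the supremum of $\dim_{\HH}E_f(\tau)$ over all $K$-quasiconformal maps $f$ is
$$F_K(\tau):=1+\re\tau-\frac1k\sqrt{(1-\re\tau)^2+(1-k^2)(\im\tau)^2}.$$
\end{theorem}

We use this formula to define $F_K$ on all of $\C$. Hitruhin \cite{Hitruhin}, building on a construction of Uriarte-Tuero \cite{UT08}, found maps for which $E_f(\tau)$ has positive measure in the critical dimension $d=F_K(\tau)$. By analogy with the distortion theorems for Hausdorff measure in \cite{LSUT, ACTUTV}, one might expect this measure to be finite. Bongers \cite{Bongers} showed that it need not be. The main theorem of that paper assumes $\alpha<1$ and $d>0$, and concerns gauges $\Lambda(r)=r^dh(r)$ with $h$ continuous and nondecreasing and with $h(r)/h(s)\ge C_\eps(r/s)^\eps$ for $r\le s$ and every $\eps>0$. For each such $\tau$ and $\Lambda$ it gives a map with $\HH^\Lambda(E_f(\tau))>0$. Exponents $\alpha>1$ are reached under a further condition on $h$, and for $d=0$ an uncountable set is produced. Later work has treated countable sets \cite{BG}, subsets of a line \cite{HPS} and maps of integrable distortion \cite{Hitruhin2}; for gauged measures, we know of no result beyond \cite{Bongers}.

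Here we settle the question for all gauges. Call a gauge \emph{reduced} if $\Lambda(r)/r^2$ is nonincreasing. This is only a normalization, since every nonzero Hausdorff measure in the plane is comparable to one with a reduced gauge (see Section 2). Put
$$\underline d(\Lambda)=\liminf_{r\to0}\frac{\log\Lambda(r)}{\log r},\qquad \overline d(\Lambda)=\limsup_{r\to0}\frac{\log\Lambda(r)}{\log r}.$$

\begin{theorem}\label{thm:main}
There is a $K$-quasiconformal map $f_K$ such that the following holds for every $\tau\in\overline{B_K}\setminus\{1\}$ and every reduced gauge $\Lambda$.
\begin{enumerate}
\item[(a)] If $\underline d(\Lambda)\le F_K(\tau)$, then $E_{f_K}(\tau)$ has non-$\sigma$-finite $\HH^\Lambda$ measure. Otherwise $\HH^\Lambda(E_f(\tau))=0$ for every $K$-quasiconformal $f$.
\item[(b)] If $\overline d(\Lambda)\le F_K(\tau)$, then $E^{\lim}_{f_K}(\tau)$ has non-$\sigma$-finite $\HH^\Lambda$ measure. Otherwise $\HH^\Lambda(E^{\lim}_f(\tau))=0$ for every $K$-quasiconformal $f$.
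\end{enumerate}
\end{theorem}

The gauges of \cite{Bongers} have $\underline d=\overline d=d$, so both parts apply to them. The omitted exponent is trivial: $E_f^{\lim}(1)$ always has full area, because $f$ has an invertible derivative almost everywhere. Laws of the same shape are known for the Liouville numbers \cite{OR} and for Besicovitch subsets of self-similar sets \cite{MWW}.

These sets are so large because $\tau_f(z,r)$ may approach $\tau$ arbitrarily slowly. Our second theorem shows that finiteness does hold when $F_K$ is evaluated at the exponent actually seen at each scale. We say that $f$ is \emph{principal} if it is conformal outside the closed unit disk $\overline\disk$ and $f(z)=z+O(1/z)$ at infinity.

\begin{theorem}\label{thm:endpoint}
For a reduced gauge $\Lambda$ and a principal $K$-quasiconformal map $f$, let
$$W_f(\Lambda)=\big\{z\in\disk: r^{F_K(\tau_f(z,r))}\ge\Lambda(r)\text{ for arbitrarily small }r\big\}.$$
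Then $\HH^\Lambda(W_f(\Lambda))\le C_K$. If $\Lambda(r)/r^2\to\infty$ as $r\to0$, then some such $f$ has $\HH^\Lambda(W_f(\Lambda))\ge c_K>0$. The constants depend only on $K$.
\end{theorem}

The upper bound is a counterpart of the endpoint theorems of \cite{LSUT, ACTUTV} which includes rotation and is uniform over all gauges. It lets us treat any rate of convergence. Given $\psi:(0,1)\to[0,\infty)$, let $E_f(\tau,\psi)$ be the set of $z$ for which
$$\big|\log\big(f(z+r_n)-f(z)\big)-\tau\log r_n\big|\le\psi(r_n)+O(1)$$
along some sequence $r_n\to0$.

\begin{theorem}\label{thm:rates}
Let $\tau\in\overline{B_K}\setminus\{1\}$, let $\psi(r)=o(\log\frac1r)$ be otherwise arbitrary, and set
$$\Phi(r)=\min\Big\{r^{F_K(\tau')}:|\tau'-\tau|\le\psi(r)/\log\tfrac1r\Big\}.$$
For a reduced gauge $\Lambda$, the set $E_f(\tau,\psi)$ has $\sigma$-finite $\HH^\Lambda$ measure for every $K$-quasiconformal $f$ if and only if $\limsup_{r\to0}\Lambda(r)/\Phi(r)<\infty$. If this upper limit is zero, then so is the measure.
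\end{theorem}

For the logarithmic gauges considered in \cite{Bongers}, this reads as follows.

\begin{corl}\label{corl:log}
Let $\tau\in B_K\setminus\{1\}$, $d=F_K(\tau)$ and $b\ge0$. For small $r$, let $\psi(r)=b\log\log\frac1r$ and $\Lambda(r)=r^d(\log\frac1r)^{-\beta}$. Then $E_f(\tau,\psi)$ has $\sigma$-finite $\HH^\Lambda$ measure for every $K$-quasiconformal $f$ exactly when $\beta\ge b\,|\nabla F_K(\tau)|$. In particular, the set $E_f(\tau,0)$ always has $\sigma$-finite $\HH^d$ measure.
\end{corl}

The upper bound in Theorem \ref{thm:endpoint} takes most of the work. In place of the holomorphic motions of \cite{Astala, AIPS}, we use the flow of Gehring and Reich \cite{GR}, which reduces the problem to an inequality for the Beurling transform. We prove that inequality by partial balayage. The use of an obstacle problem as a sharp substitute for the Calder\'on--Zygmund decomposition appears in the work of Ouyang, Spector and Stockdale \cite{OSS}, and a related projection underlies the recent proof of Iwaniec's conjecture \cite{Iwaniec}. The particular form of our inequality, Theorem \ref{thm:beurling}, is what allows rotation to be followed along the flow with bounded loss.

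Section 2 fixes notation and collects standard facts. Section 3 contains the estimate for the Beurling transform, and Section 4 derives all of the upper bounds from it. Section 5 gives the constructions, and ends with the applications to logarithmic gauges and Riesz capacities.

\section{Prerequisites}

We write $|E|$ for area, $\av{g}_E$ for the mean of $g$ over $E$, and $aD$ for the concentric dilate of a disk $D$. The operator $M$ is the uncentered Hardy--Littlewood maximal operator over open disks. Constants, including those implied by $O(\cdot)$, depend at most on $K$ unless we say otherwise.

A \emph{gauge} is a nondecreasing function $\Lambda:(0,\infty)\to(0,\infty)$ with $\Lambda(0+)=0$, and $\HH^\Lambda$ is the Hausdorff measure built from the sums $\sum\Lambda(\diam X_i)$. As in \cite{OR}, put
$$\Lambda^*(r)=\inf_{0<\theta\le1}\theta^{-2}\Lambda(\theta r).$$
A set of diameter $r$ can be covered by $C\theta^{-2}$ sets of diameter at most $\theta r$, so $\HH^{\Lambda^*}\le\HH^\Lambda\le C\HH^{\Lambda^*}$. The function $\Lambda^*$ is either identically zero or a reduced gauge. Reduced gauges are continuous and satisfy $\Lambda(2r)\le4\Lambda(r)$.

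Define $p:\C\to[0,\infty)$ by
\begin{equation}\label{eq:p}
F_K(1+v)=2-2p(v).
\end{equation}
Then $p$ is positively homogeneous, and squaring shows that $p(v)\le1$ if and only if $|v|\le k|v+2|$, that is, $1+v\in\overline{B_K}$. So $p$ is the Minkowski functional of the disk $\overline{B_K}-1$. In particular it is subadditive, Lipschitz and comparable to $|v|$.

It is convenient to work with
$$u_f(z,r)=-\log\frac{f(z+r)-f(z)}{r},$$
taken continuous on $\C\times(0,\infty)$. For a principal map we always use the branch which tends to $0$ as $r\to\infty$; this branch is continuous under uniform convergence of principal maps. Since $u_f=(\tau_f-1)\log\frac1r$, we have
\begin{equation}\label{eq:Gamma}
\Gamma_f(z,r):=r^{F_K(\tau_f(z,r))}=r^2e^{2p(u_f(z,r))}.
\end{equation}

We refer to \cite{AIM} for the basic theory of quasiconformal maps. We will use that they are quasisymmetric, that principal maps send $2\disk$ into $4\disk$, and that the $K$-quasiconformal maps fixing $0$ and $1$ form a compact family. Applying the last fact to $\zeta\mapsto\frac{f(z+r\zeta)-f(z)}{f(z+r)-f(z)}$ gives
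\begin{equation}\label{eq:nearby}
|u_f(z,r)-u_f(z',r')|\le C\qquad\text{if }|z-z'|\le4r,\quad r/4\le r'\le4r.
\end{equation}

Finally, let $\mathcal C$ be the Cauchy transform and $S=\partial_z\mathcal C$ the Beurling transform. The operator $S$ is an isometry of $L^2$ with even kernel $-1/(\pi z^2)$, and $S\partial_{\overline z}=\partial_z$. If $\kappa$ has compact support and $|\kappa|\le1$, then
\begin{equation}\label{eq:quotient}
\Big\langle\Big|S\kappa-\frac{\mathcal C\kappa(a)-\mathcal C\kappa(b)}{a-b}\Big|\Big\rangle_{D}\le C,\qquad D=B(b,|a-b|).
\end{equation}
Indeed, the part of $\kappa$ in $4D$ contributes $O(1)$ to each term, by the $L^2$ bound and by integrating the Cauchy kernel. The Cauchy transform of the other part is holomorphic in $4D$, and its derivative has oscillation $O(1)$ on $2D$. From (\ref{eq:quotient}) we get the usual BMO bound
\begin{equation}\label{eq:BMO}
|\av{S\kappa}_E-\av{S\kappa}_D|\le C|D|/|E|\qquad\text{for a disk $D$ and $E\subset D$}.
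\end{equation}

\section{The Beurling Transform}

We begin with partial balayage, which spreads out a density until it nowhere exceeds a given level $\lambda$. The construction is classical (see \cite{Sakai}, and \cite{OSS, BS} for recent variants), and the growth argument in Step 3 below is the standard nondegeneracy estimate for the obstacle problem \cite{Caffarelli}. We include a proof of the exact statement that we need.

\begin{lemma}\label{lemma:balayage}
Let $w\ge0$ be bounded with compact support. There are open sets $\Omega_\lambda$, decreasing in $\lambda>0$, such that with $w_\lambda=\lambda\chi_{\Omega_\lambda}+w\chi_{\C\setminus\Omega_\lambda}$ and absolute constants $C_0,C$:
\begin{enumerate}
\item[(i)] $\{Mw>C_0\lambda\}\subset\Omega_\lambda\subset\{Mw>\lambda/C_0\}$;
\item[(ii)] $\lambda|\Omega_\lambda|=\int_{\Omega_\lambda}w$;
\item[(iii)] for every complex function $g$ with $|g|\le w$ there is $g_\lambda$ with $|g_\lambda|\le w_\lambda$ and $Sg_\lambda=Sg$ almost everywhere outside $\Omega_\lambda$;
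\item[(iv)] $Mw_\lambda\le CMw$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $|g|\le w$, minimize
$$\int\tfrac12|\nabla U|^2+\lambda|U|-\re(\overline gU)$$
over complex $U\in L^1\cap W^{1,2}(\C)$. Nash's inequality $\|U\|_2^2\le C\|U\|_1\|\nabla U\|_2$ makes the functional coercive, and it is strictly convex, so it has a unique minimizer $U=U_{g,\lambda}$. Variation by test functions shows that
$$g_\lambda:=g+\Delta U\quad\text{satisfies}\quad|g_\lambda|\le\lambda.$$
Thus $\Delta U$ is bounded. As $U\in L^1$, interior estimates show that $U$ lies in $W^{2,q}_{\text{loc}}$ for all $q<\infty$, is Lipschitz, and tends to zero at infinity. On the open set $\{U\ne0\}$, the Euler--Lagrange equation is $g_\lambda=\lambda U/|U|$. The second derivatives of $U$ vanish almost everywhere on $\{U=0\}$, so $g_\lambda=g$ there.

When $g=w$, replacing $U$ by $|U|$ does not increase the functional. Hence $U_\lambda:=U_{w,\lambda}\ge0$. Define $\Omega_\lambda=\{U_\lambda>0\}$; then $w+\Delta U_\lambda$ is the function $w_\lambda$ of the statement.

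\textbf{Step 2.} We claim that
\begin{equation}\label{eq:comparison}
|U_{g,\lambda}|\le U_{\lambda'}\qquad\text{for }\lambda'\le\lambda.
\end{equation}
On the open set where this fails, $U=U_{g,\lambda}$ is nonzero and
$$\Delta|U|\ge\frac{\re(\overline U\Delta U)}{|U|}\ge\lambda-|g|\ge\lambda'-w\ge\Delta U_{\lambda'}.$$
So $|U|-U_{\lambda'}$ is positive and subharmonic on that set, and vanishes on its boundary and at infinity. The set is therefore empty. Taking $g=w$ shows that $\Omega_\lambda$ decreases.

\textbf{Step 3.} For (i) we may take $\lambda=1$ and consider the point $0$. Write $U=U_1$. If $U(0)=0$, then Green's formula gives, for every $r$,
$$0\le\frac1{2\pi}\int_0^{2\pi}U(re^{i\theta})\,d\theta=\frac1{2\pi}\int_{r\disk}\log\frac r{|y|}\,\Delta U\le\frac1{2\pi}\int_{r\disk}\log\frac r{|y|}\,(1-w).$$
Hence $(\log2)\int_{(r/2)\disk}w\le\pi r^2/2$, and $Mw(0)\le12$.

Conversely, suppose $Mw(0)\le1/C_0$ with $C_0=1600\pi$. Set $a(r)=r^{-4}\int_{r\disk}U$. Since $U\in L^1$, we have $a(r)\le1/400$ for large $r$. We show that this bound passes from $r$ to $r/2$, which forces $U(0)=0$. Let $P\ge0$ solve $\Delta P=-w$ in $r\disk$ with zero boundary values, so that
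$$\int_{r\disk}P=\frac14\int_{r\disk}(r^2-|y|^2)\,w\le\frac{\pi r^4}{4C_0}.$$
The function $V=U-P\le U$ has $\Delta V=w_1\ge0$. By the mean value inequality on disks of radius $r/4$,
$$V\le\frac{16}{\pi}a(r)r^2<\frac{r^2}{64}\qquad\text{on }\tfrac{3r}4\disk.$$
Suppose $V(y_0)>0$ with $|y_0|<r/2$. On $\{V>0\}\cap B(y_0,r/4)$ we have $U>0$, so $V-|y-y_0|^2/4$ is harmonic there. It is positive at $y_0$ and nonpositive on the boundary, which is impossible. Thus $U\le P$ on $\frac r2\disk$, and $a(r/2)\le4\pi/C_0=1/400$. This proves (i).

\textbf{Step 4.} By (i) and (\ref{eq:comparison}), all of the potentials have compact support. So $\int\Delta U_\lambda=0$, which is (ii). Also $U_{g,\lambda}$ vanishes outside $\Omega_\lambda$. Hence $g_\lambda-g$ and $Sg_\lambda-Sg=4\partial_z^2U_{g,\lambda}$ vanish almost everywhere outside $\Omega_\lambda$, which gives (iii).

For (iv), let $D$ be a disk containing $z$. It suffices to show that $\lambda|\Omega_\lambda\cap D|\le C|D|Mw(z)$, and we may assume $\lambda>9C_0Mw(z)$. A disk $D'$ which meets $D$ and has $\av w_{D'}>\lambda/C_0$ is then smaller than $D$, since otherwise $z\in3D'$. So $\Omega_\lambda\cap D\subset\{M(w\chi_{3D})>\lambda/C_0\}$, and the weak $(1,1)$ bound for $M$ finishes the proof.
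\end{proof}

We now come to the main estimate of the section. When $w$ is a multiple of a characteristic function and $\eta=0$, it is, up to the additive constant, the infinitesimal form of Astala's area distortion theorem \cite{Astala, EH}. The essential point is that the coefficient on the right remains $1$ however large $\eta$ is.

\begin{theorem}\label{thm:beurling}
Let $|\kappa|\le\chi_{4\disk}$, and let $w\ge0$ be bounded and vanish outside $4\disk$, with $\int w=1$. Suppose that $\{w>0\}$ is partitioned into finitely many measurable sets $P_j$, and that there are disks $\widehat P_j\supset P_j$ with $Mw\le A\av w_{\widehat P_j}$ on $P_j$. Then for every $\eta\ge0$,
\begin{equation}\label{eq:beurling}
\int|S\kappa|\,w+\eta\sum_j\int_{P_j}\big|S\kappa-\av{S\kappa}_{\widehat P_j}\big|\,w\le\int w\log Mw+C(A,\eta).
\end{equation}
For $\eta=0$ no partition is needed and the constant is absolute. Moreover,
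\begin{equation}\label{eq:positive}
\int\big(|S\kappa|-\log Mw\big)^+w\le C.
\end{equation}
\end{theorem}

\begin{proof}
In Steps 1--3, constants may depend on $A$ and $\eta$.

\textbf{Step 1.} Let $N(z)=\sup\{\lambda:z\in\Omega_\lambda\}$. By Lemma \ref{lemma:balayage},
$$Mw/C_0\le N\le C_0Mw,\qquad\{N>\lambda\}\subset\Omega_\lambda\subset\{N\ge\lambda\}.$$
In particular $N\ge\lambda_*:=1/(16\pi C_0)$ on $4\disk$. Put $H=\int w\log Mw$. Part (ii) of the lemma gives
$$\int_{\lambda_*}^\infty|\Omega_\lambda|\,d\lambda\le\int w\log\frac N{\lambda_*}\le H+C.$$
Since $\|w_\lambda\|_2^2\le\lambda^2|\Omega_\lambda|+\int_{\{N\le\lambda\}}w^2$ and $\int w^2/N\le C_0$, it follows that
\begin{equation}\label{eq:twobounds}
\int_{4\disk}N\le H+C,\qquad\int_{\lambda_*}^\infty\|w_\lambda\|_2^2\,\frac{d\lambda}{\lambda^2}\le H+C.
\end{equation}

\textbf{Step 2.} We dualize. There are functions $g,h$ with $|g|=|h|=w$ for which the left side of (\ref{eq:beurling}) equals
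$$\int(g+\eta b)\,S\kappa=\int\kappa\,S(g+\eta b),\qquad b=\sum_j\Big(h\chi_{P_j}-\frac{\chi_{\widehat P_j}}{|\widehat P_j|}\int_{P_j}h\Big).$$
For $n\in\mathbb Z$, let $I_n$ be the set of $j$ with $2^n<\av w_{\widehat P_j}\le2^{n+1}$. Let $b_n$ be the part of the sum $b$ over $I_n$, and put $a_n=\sum_{j\in I_n}\int_{P_j}w$ and $\lambda_n=2^{n-2}/C_0$. Thus $\sum a_n=1$. For every $\varphi\ge0$,
$$\int|b_n|\varphi\le2\sum_{j\in I_n}\int_{P_j}w\,M\varphi,$$
and on these sets $P_j$ we have $w\le Mw\le C\lambda_n$. First take $\varphi=|b_n|$ and use the $L^2$ bound for $M$; then take $\varphi=w_\lambda$ and use part (iv) of the lemma. This yields
\begin{equation}\label{eq:bn}
\|b_n\|_2^2\le C\lambda_na_n,\qquad\int|b_n|w_\lambda\le C\lambda_na_n\quad\text{for all }\lambda.
\end{equation}
For $j\in I_n$ we have $Mw\ge2^{n-2}$, and so $N\ge\lambda_n$, on $2\widehat P_j$. The $j$th term of $b$ is supported in $\widehat P_j$ and has mean zero, so the usual kernel estimate outside $2\widehat P_j$ gives
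\begin{equation}\label{eq:tails}
\int_{\{N<\lambda_n\}}|Sb_n|\le Ca_n.
\end{equation}

\textbf{Step 3.} Set $b^\lambda=\sum_{\lambda_n<\lambda}b_n$ and
$$G=N\int_N^\infty\big(Sg+\eta Sb^\lambda\big)\frac{d\lambda}{\lambda^2}=Sg+\eta\sum_n\min\Big\{1,\frac N{\lambda_n}\Big\}Sb_n.$$
By (\ref{eq:tails}), $\|G-S(g+\eta b)\|_1\le C$. It is therefore enough to prove $\int_{4\disk}|G|\le H+C$.

The measure $N\lambda^{-2}d\lambda$ on $(N,\infty)$ has mass one. We apply the Cauchy--Schwarz inequality for this measure, then part (iii) of the lemma and the $L^2$ isometry:
\begin{align*}
\int_{4\disk}\frac{|G|^2}N&\le\int_{\lambda_*}^\infty\int_{\{N<\lambda\}}|Sg+\eta Sb^\lambda|^2\,\frac{d\lambda}{\lambda^2}\\
&\le\int_{\lambda_*}^\infty\Big(\|w_\lambda\|_2^2+2\eta\int|b^\lambda|w_\lambda+\eta^2\|b^\lambda\|_2^2\Big)\frac{d\lambda}{\lambda^2}.
\end{align*}
The first term contributes at most $H+C$, by (\ref{eq:twobounds}). By (\ref{eq:bn}) and the geometric growth of $\lambda_n$,
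$$\int|b^\lambda|w_\lambda\le C\sum_{\lambda_n<\lambda}\lambda_na_n,\qquad\|b^\lambda\|_2^2\le C\lambda^{1/2}\sum_{\lambda_n<\lambda}\lambda_n^{1/2}a_n,$$
so the other two terms contribute at most $C\sum a_n=C$. Using (\ref{eq:twobounds}) once more,
$$\int_{4\disk}|G|\le\frac12\int_{4\disk}\Big(\frac{|G|^2}N+N\Big)\le H+C.$$
This proves (\ref{eq:beurling}). When $\eta=0$, neither $b$ nor the partition enters.

\textbf{Step 4.} Let $E=\{|S\kappa|>\log Mw\}$ and $a=\int_Ew$; we may assume $a>0$. The case $\eta=0$, applied to $w\chi_E/a$, gives
$$\int_E\big(|S\kappa|-\log Mw\big)w\le a\log\frac1a+Ca\le C,$$
which is (\ref{eq:positive}).
\end{proof}

\section{Upper Bounds}

We integrate Theorem \ref{thm:beurling} along a flow of length $T=\log K$. The following lemma converts a bound on speed into a bound for $p$. It reflects the fact that $B_K$ is the disk of radius $T$ about $1$ for the metric $|dZ|/\re Z$.

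\begin{lemma}\label{lemma:path}
Let $Z:[0,T]\to\C$ be Lipschitz, with $Z(0)$ real. There is a continuous function $a:[0,T]\to[a_0,a_1]$, where $0<a_0<a_1$ depend only on $K$, such that
$$p\big(Z(T)-Z(0)\big)\le Z(0)+\int_0^Ta(t)\big(|Z'(t)|-\re Z(t)\big)\,dt.$$
\end{lemma}

\begin{proof}
The disk $\overline{B_K}-1$ has center $\cosh T-1$ and radius $\sinh T$. A supporting line of this disk gives $\zeta\in\C$ with
$$p\big(Z(T)-Z(0)\big)=\re\big[\overline\zeta\,(Z(T)-Z(0))\big],\qquad(\cosh T-1)\re\zeta+|\zeta|\sinh T=1.$$
Let $\xi(t)=\re\zeta\,\cosh(T-t)+|\zeta|\sinh(T-t)+i\im\zeta$. Then $\xi(T)=\zeta$, $\xi(0)=\zeta+1$, and
$$a(t):=|\xi(t)|=|\zeta|\cosh(T-t)+\re\zeta\,\sinh(T-t)=-\xi'(t).$$
We have $\frac1{K-1}\le|\zeta|\le\frac K{K-1}$ and $|\zeta|/K\le a(t)\le K|\zeta|$. It remains to integrate the inequality $\frac d{dt}\re(\overline\xi Z)\le a\,(|Z'|-\re Z)$.
\end{proof}

\begin{theorem}\label{thm:disks}
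Let $f$ be a principal $K$-quasiconformal map. Let $D_j=B(z_j,r_j)\subset2\disk$ be finitely many disks with disjoint doubles, and let $\nu=\sum\nu_j\delta_{z_j}$ be a probability measure with all $\nu_j>0$. Put $\Theta_j=\max_{n\ge0}\nu(2^nD_j)/|2^nD_j|$. Then
$$\sum_j2\nu_j\,p\big(u_f(z_j,r_j)\big)\le\sum_j\nu_j\log\Theta_j+C_K.$$
\end{theorem}

\begin{proof}
\textbf{Step 1.} By approximation, we may assume that the Beltrami coefficient $\mu$ of $f$ lies in $C_0^\infty(\disk)$. For $0\le t\le T$, let $f_t$ be the principal map with coefficient $\mu_t=\tanh(t/2)\,\mu/k$. These form a smooth family of $K$-quasiconformal diffeomorphisms from the identity to $f$. The velocity field $V_t=\dot f_t\circ f_t^{-1}$ vanishes at infinity, and the composition formula for Beltrami coefficients gives
$$|\partial_{\overline z}V_t|\circ f_t=\frac{|\dot\mu_t|}{1-|\mu_t|^2}\le\frac12.$$
So $V_t=\frac12\mathcal C\kappa_t$ with $|\kappa_t|\le\chi_{4\disk}$. Its divergence is $\re S\kappa_t$, and hence for every disk $D$,
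\begin{equation}\label{eq:area}
\frac d{dt}\log|f_t(D)|=\re\av{S\kappa_t}_{f_t(D)}.
\end{equation}

We follow two quantities for each disk:
$$h_j(t)=\max_{n\ge0}\log\frac{\nu(2^nD_j)}{|f_t(2^nD_j)|},\qquad Z_j(t)=h_j(0)-\int_0^t\av{S\kappa_s}_{f_s(D_j)}\,ds.$$
Only finitely many $n$ matter in the maximum, so $h_j$ is Lipschitz, and $Z_j(0)=h_j(0)=\log\Theta_j$. The derivative of $-2u_{f_t}(z_j,r_j)$ is the difference quotient of $\mathcal C\kappa_t$ between $f_t(z_j+r_j)$ and $f_t(z_j)$. By (\ref{eq:quotient}), (\ref{eq:BMO}) and quasisymmetry, this is $\av{S\kappa_t}_{f_t(D_j)}+O(1)$. Therefore
\begin{equation}\label{eq:Zu}
Z_j(T)-Z_j(0)=2u_f(z_j,r_j)+O(1).
\end{equation}

\textbf{Step 2.} Fix a time $t$ at which every $h_j$ is differentiable, and set
$$P_j=f_t(D_j),\qquad w=\sum_j\frac{\nu_j}{|P_j|}\chi_{P_j}.$$
We claim that
\begin{equation}\label{eq:Mupper}
Mw\le Ce^{h_j(t)}\quad\text{on }P_j.
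\end{equation}
Let $D$ be a disk meeting $P_j$. If it meets no other $P_i$, then $\av w_D\le\nu_j/|P_j|\le e^{h_j}$. Otherwise let $\rho=\diam f_t^{-1}(D)$. Because the doubles are disjoint, each $D_i$ which meets $f_t^{-1}(D)$, including $D_j$, has $r_i\le\rho$ and $|z_i-z_j|<3\rho$. Choose $n$ with $3\rho\le2^nr_j<6\rho$. Then $\int_Dw\le\nu(2^nD_j)$, while $|f_t(2^nD_j)|\le C|D|$ by quasisymmetry. This proves (\ref{eq:Mupper}).

Now let $n$ attain the maximum in $h_j(t)$, and let $\widehat P_j$ be the smallest disk centered at $f_t(z_j)$ which contains $f_t(2^{n+1}D_j)$. Quasisymmetry gives $|\widehat P_j|\le C|f_t(2^nD_j)|$. Moreover, $z_i\in2^nD_j$ implies $D_i\subset2^{n+1}D_j$. Together with (\ref{eq:area}) and (\ref{eq:BMO}), this shows that
\begin{equation}\label{eq:Mlower}
\av w_{\widehat P_j}\ge ce^{h_j(t)},\qquad h_j'(t)=-\re\av{S\kappa_t}_{\widehat P_j}+O(1).
\end{equation}
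By (\ref{eq:Mupper}) and (\ref{eq:Mlower}), Theorem \ref{thm:beurling} applies with $A=A(K)$. In terms of
$$X_j=|Z_j'|-h_j,\qquad Y_j=|h_j'-\re Z_j'|,$$
it gives $\sum\nu_j(X_j+\eta Y_j)\le C(K,\eta)$ and $\sum\nu_jX_j^+\le C$. Writing $X_j=X_j^+-X_j^-$, we conclude that for almost every $t$,
\begin{equation}\label{eq:XY}
\sum_j\nu_jX_j^+\le C,\qquad\sum_j\nu_j\big(\eta Y_j-X_j^-\big)\le C(K,\eta).
\end{equation}

\textbf{Step 3.} Since $h_j(0)=Z_j(0)$, we have $|Z_j'|-\re Z_j\le X_j+\int_0^TY_j$ at all times. Lemma \ref{lemma:path} now gives
$$p\big(Z_j(T)-Z_j(0)\big)\le\log\Theta_j+\int_0^T\big(a_1X_j^+-a_0X_j^-+a_1TY_j\big)\,dt.$$
Multiply by $\nu_j$, sum, and use (\ref{eq:XY}) with $\eta=a_1T/a_0$. In view of (\ref{eq:Zu}), this proves the theorem.
\end{proof}

To pass to Hausdorff measure we select squares which obey a packing condition, in the spirit of \cite{LSUT}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:endpoint}]
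Fix a dyadic length $\delta\le1/2$. All squares below are half-open dyadic squares with side $\ell(Q)\le\delta$, and we write $\Lambda(Q)=\Lambda(\ell(Q))$. Call $Q$ good if $\Gamma_f(z,r)\ge\Lambda(r)$ for some $z\in Q\cap\disk$ and some $r\in(\ell(Q)/2,\ell(Q)]$. The maximal good squares are disjoint and cover $W_f(\Lambda)$. Go through them in any order, and add each one to a family $\mathcal P$ provided that the condition
\begin{equation}\label{eq:packing}
\sum_{Q\in\mathcal P,\ Q\subset R}\Lambda(Q)\le2\Lambda(R)\qquad\text{for all }R
\end{equation}
is preserved. Every maximal good square, whether accepted or rejected, lies in some $R$ for which the left side of (\ref{eq:packing}) is finally at least $\Lambda(R)$. The maximal such $R$ cover $W_f(\Lambda)$ and satisfy $\sum\Lambda(R)\le\sum_{\mathcal P}\Lambda(Q)$. So it suffices to bound $\Sigma=\sum_j\Lambda(Q_j)$ for each finite subfamily $\{Q_j\}$ of $\mathcal P$.

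Let $z_j$ be the center of $Q_j$, and put $r_j=\ell(Q_j)/4$ and $\nu_j=\Lambda(Q_j)/\Sigma$. Given $r\ge r_j$, let $\ell$ be the largest dyadic length not exceeding $\min\{4r,\delta\}$. Every $Q_i$ with $z_i\in B(z_j,r)$, including $Q_j$, has side at most $\ell$. These $Q_i$ lie in at most $C(r/\ell)^2$ squares of side $\ell$. By (\ref{eq:packing}), and because $\Lambda$ is reduced,
$$\Sigma\,\frac{\nu(B(z_j,r))}{r^2}\le C\frac{\Lambda(\ell)}{\ell^2}\le C\frac{\Lambda(Q_j)}{\ell(Q_j)^2}\le Ce^{2p(u_f(z_j,r_j))}.$$
The last step uses that $Q_j$ is good, together with (\ref{eq:Gamma}) and (\ref{eq:nearby}). Thus $\log\Theta_j\le2p(u_f(z_j,r_j))-\log\Sigma+C$, and Theorem \ref{thm:disks} gives $\log\Sigma\le C$. Now let $\delta\to0$.
\end{proof}

\begin{corl}\label{corl:local}
Let $f$ be any $K$-quasiconformal map and $\Lambda$ a reduced gauge. Then $\limsup_{r\to0}\Gamma_f(z,r)/\Lambda(r)$ is positive only on a set of $\sigma$-finite $\HH^\Lambda$ measure, and is infinite only on a set of $\HH^\Lambda$ measure zero.
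\end{corl}

\begin{proof}
By translation it is enough to consider $z\in\disk$. Write $f=\phi\circ g$, where $g$ is principal with coefficient $\mu\chi_\disk$ and $\phi$ is conformal on $g(\disk)$. For $z\in\disk$, the difference $u_f(z,r)-u_g(z,r)$ has a finite limit as $r\to0$, so we may replace $f$ by $g$. The upper bound just proved, applied to the gauge $\lambda\Lambda$, shows that the upper limit exceeds $\lambda$ on a subset of $\disk$ of measure at most $C_K/\lambda$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:rates}]
Let $d=F_K(\tau)$. If $\underline d(\Lambda)>d$, then there is $\eps>0$ with $\Lambda(r)\le r^{d+2\eps}$ for all small $r$. At each $z\in E_f(\tau)$ we have $\Gamma_f(z,r)\ge r^{d+\eps}$ along a sequence of scales. If instead $\overline d(\Lambda)>d$ and $z\in E_f^{\lim}(\tau)$, the first inequality holds along a sequence and the second for all small $r$. In both cases $\limsup\Gamma_f/\Lambda=\infty$, and Corollary \ref{corl:local} shows that the set is null.

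If $z\in E_f(\tau,\psi)$, then $\limsup\Gamma_f(z,r)/\Phi(r)>0$, by (\ref{eq:Gamma}) and the Lipschitz continuity of $p$. So $\limsup\Gamma_f/\Lambda$ is positive when $\Lambda=O(\Phi)$ and infinite when $\Lambda=o(\Phi)$. Corollary \ref{corl:local} applies again.
\end{proof}

\section{Lower Bounds}

As in \cite{UT08, AIPS, Hitruhin, Bongers}, our maps are assembled from spiral stretches on nested annuli. We first describe the general scheme.

\begin{defn}
A \textbf{labelled disk} is a closed disk together with a number $v\in\C$. If the disk has radius $R$, its \textbf{core} is the concentric closed disk of radius $e^{-p(v)}R$. A \textbf{disk system} is a countable family of labelled disks divided into generations $n\ge1$. The disks of generation $n$ must be disjoint, and each must lie in the interior of a core of generation $n-1$. The only core of generation $0$ is $\overline\disk$.
\end{defn}

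\begin{lemma}\label{lemma:map}
For each disk system there is a $K$-quasiconformal map $f$, equal to the identity outside $\disk$, with the following property. If $D_1\supset\dots\supset D_n$ are disks of generations $1,\dots,n$ with labels $v_1,\dots,v_n$, and the core of $D_n$ has radius $r$, then
$$u_f(z,r)=v_1+\dots+v_n+O(1)$$
for every $z$ in that core. The error is bounded in terms of $K$ alone.
\end{lemma}

\begin{proof}
For a disk $D$ with center $a$, radius $R$ and label $v$, write $v=p(v)(\omega-1)$ with $\omega\in\partial B_K$, and define
$$\phi_D(z)=\begin{cases}a+e^{-v}(z-a),&z\text{ in the core of }D,\\ a+(z-a)\left|\frac{z-a}R\right|^{\omega-1},&z\text{ elsewhere in }D,\\ z,&z\notin D.\end{cases}$$
This map preserves $D$, and it is $K$-quasiconformal because $\big|\frac{\omega-1}{\omega+1}\big|=k$. List the disks so that each comes after those containing it, and let $f_m=\phi_1\circ\dots\circ\phi_m$ be the composition of the first $m$ maps. By induction, $f_m$ is a similarity on every disk later in the list, and consequently $f_{m+1}$ is again $K$-quasiconformal. Let $f$ be the uniform limit of a subsequence.

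For large $m$, the map $f_m$ agrees on the boundary circle of the core of $D_n$ with a similarity of derivative $e^{-(v_1+\dots+v_n)}$. If $a$ is the center of $D_n$, it follows that
$$u_{f_m}(a-r,2r)=v_1+\dots+v_n\pmod{2\pi i}.$$
Keep all radii fixed and replace every $\omega$ by $1+s(\omega-1)$, $0\le s\le1$. This deforms $f_m$ to the identity through principal maps, and multiplies the right side by $s$. By continuity in $s$, the congruence is an equality. Let $m\to\infty$ and apply (\ref{eq:nearby}).
\end{proof}

The next lemma produces large Cantor sets inside a disk system. Put $r_0=1$ and start from $\overline\disk$. Inside each selected core of generation $j-1$, suppose that we select exactly $N_j$ cores of generation $j$, all of radius $r_j$, whose centers are at least $c\,r_{j-1}N_j^{-1/2}$ apart. Here $c>0$ is an absolute constant, and $r_j\to0$. Let $E$ be the compact set of points lying in a selected core of every generation, and put $m_j=(N_1\cdots N_j)^{-1}$.

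\begin{lemma}\label{lemma:mass}
If $\Lambda$ is reduced and $m_j/\Lambda(r_j)\to0$, then $E$ carries a probability measure $\nu$ with $\sup_z\nu(B(z,r))=o(\Lambda(r))$. In particular, $E$ has non-$\sigma$-finite $\HH^\Lambda$ measure.
\end{lemma}

\begin{proof}
Let $\nu$ give mass $m_j$ to each selected core of generation $j$, and let $r_j\le r<r_{j-1}$. A disk $B$ of radius $r$ meets a bounded number of selected cores of generation $j-1$. Within each of them it meets at most $C(1+N_jr^2/r_{j-1}^2)$ selected cores of generation $j$. Hence
$$\nu(B)\le C\Big(m_j+m_{j-1}\frac{r^2}{r_{j-1}^2}\Big)\le C\Big(\frac{m_j}{\Lambda(r_j)}+\frac{m_{j-1}}{\Lambda(r_{j-1})}\Big)\Lambda(r).$$
It follows that $\nu$ vanishes on every set of finite $\HH^\Lambda$ measure.
\end{proof}

We can now finish the proof of the main theorem. Instead of fitting the map to a given gauge, we place disks of all sizes and labels inside every core. The gauge and the exponent then affect only the choice of a Cantor subset.

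\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
\textbf{Step 1.} We construct a family $\mathcal F$ of disjoint labelled disks in $\disk$. For each $n\ge13$ and each Gaussian integer $v$ with $|v|\le n^2$, it will contain $4^n/32$ disks of \emph{type} $(n,v)$. These have radius $2^{-n}n^{-4}$ and label $v$, and their centers are at least $2^{-n}$ apart.

We reserve dyadic squares in $Q_0=[0,\frac12)^2$ for $n=13,14,\dots$ in turn. At stage $n$ the reserved squares have side $2^{-n-\lceil\log_2n\rceil}$, and at most one lies in any dyadic square of side $2^{-n}$. The reserved proportion of $Q_0$ therefore never exceeds $\sum_{n\ge13}n^{-2}<\frac12$. So at stage $n$, at least $4^n/8$ squares of side $2^{-n}$ are not yet completely covered. Choose $4^n/32$ of them at mutual distance at least $2^{-n}$, and in each reserve a square disjoint from the earlier ones. Divide it into $(3n^2)^2$ equal cells. The cells have side greater than $2\cdot2^{-n}n^{-4}$, and there are enough of them to hold one disk of each type $(n,v)$.

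Take $\mathcal F$ as the first generation of a disk system. Inside every core $\overline{B(a,r)}$, place the image of $\mathcal F$ under $z\mapsto a+rz$, keeping the labels and types. Let $f_K$ be the map given by Lemma \ref{lemma:map}.

\textbf{Step 2.} Fix $\tau$ and put $d=F_K(\tau)\in[0,2)$. By (\ref{eq:p}),
$$\tau-1=(1-d/2)(\omega-1)\qquad\text{for some }\omega\in\partial B_K.$$
At generation $j$ we choose a large number $\ell_j$ and a number $\theta_j$ with $\ell_j^{-1/3}\le\theta_j\le(2+d)/4$. Let $n_j=\lceil\theta_j\ell_j/\log2\rceil$, and let $v_j$ be a Gaussian integer nearest to
$$(\ell_j-n_j\log2-4\log n_j)(\omega-1).$$
Once $\ell_j$ exceeds a constant depending on $K$ and $d$, the first factor is positive, $n_j\ge13$, and $|v_j|\le C\ell_j\le n_j^2$. Inside each core already selected, select the cores of all disks of type $(n_j,v_j)$ in the next generation. We are in the setting of Lemma \ref{lemma:mass}, with
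\begin{equation}\label{eq:block}
\begin{gathered}
\log\frac{r_{j-1}}{r_j}=\ell_j+O(1),\qquad\log N_j=2\theta_j\ell_j+O(1),\\
v_j=(1-\theta_j)\ell_j(\omega-1)+O(\log\ell_j).
\end{gathered}
\end{equation}
Write $t_j=\log(1/r_j)$. At every point of the resulting set $E$, Lemma \ref{lemma:map} gives
\begin{equation}\label{eq:exponent}
\tau_{f_K}(z,r_j)=1+\frac{v_1+\dots+v_j+O(1)}{t_j}.
\end{equation}

\textbf{Step 3.} Suppose $\underline d(\Lambda)\le d$. Take $\theta_j=d/2+\eps_j$ with $\eps_j=(2-d)/(4j)$, and assume that the first $j-1$ generations have been selected. There are arbitrarily small $s$ with $\Lambda(s)\ge s^{d+\eps_j}$. For such an $s$, put $\ell_j=\log(r_{j-1}/s)$. By (\ref{eq:block}), $r_j$ is comparable to $s$, and so
$$\Lambda(r_j)\ge cs^{d+\eps_j},\qquad m_j\le Cm_{j-1}(s/r_{j-1})^{d+2\eps_j}.$$
As $s\to0$, the right side of (\ref{eq:exponent}) tends to $1+(1-\theta_j)(\omega-1)$. Choose $s$ so small that it is within $1/j$ of this value, and that $m_j\le\Lambda(r_j)/j$. Then $E\subset E_{f_K}(\tau)$, and Lemma \ref{lemma:mass} proves (a).

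\textbf{Step 4.} Suppose $\overline d(\Lambda)\le d$. Then $\Lambda(e^{-t})\ge e^{-(d+\delta(t))t}$ for large $t$, where $\delta(t)$ decreases to zero. For a large fixed $j_0$, take
$$\ell_j=j+j_0,\qquad\eps_j=\delta(\ell_j/2)+\ell_j^{-1/3},\qquad\theta_j=d/2+\eps_j.$$
Now $t_j=\ell_1+\dots+\ell_j+O(j)\sim j^2/2$, and $\delta(t_j)\le\eps_j$ for large $j$. Since $\eps_j$ decreases, (\ref{eq:block}) gives
$$\log\frac{\Lambda(r_j)}{m_j}\ge-(d+\eps_j)t_j+(d+2\eps_j)t_j-O(j)\ge\ell_j^{-1/3}t_j-O(j)\longrightarrow\infty.$$
So Lemma \ref{lemma:mass} applies. Since $\theta_j\to d/2$, (\ref{eq:block}) and (\ref{eq:exponent}) show that $\tau_{f_K}(z,r_j)\to\tau$ on $E$. For $r_j\le r\le r_{j-1}$, repeated use of (\ref{eq:nearby}) shows that $u_{f_K}(z,r)$ and $\log\frac1r$ differ from their values at $r_j$ by $O(\ell_j)=o(t_j)$. Hence $E\subset E_{f_K}^{\lim}(\tau)$, which proves (b).
\end{proof}

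For the two remaining constructions, the map is adapted to the gauge.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:rates}]
Suppose $\limsup\Lambda/\Phi=\infty$. Start with $r_0=1$ and $u_0=0$. Given a candidate $r_j$ for the next radius, let $\tau_j$ attain the minimum which defines $\Phi(r_j)$, and set
$$u_j=(\tau_j-1)\log\frac1{r_j},\qquad v_j=u_j-u_{j-1},\qquad R_j=e^{p(v_j)}r_j.$$
By subadditivity, $R_j^2\le e^{2p(-u_{j-1})}\Phi(r_j)$. We can therefore choose $r_j$ so that $R_j$ and $R_j^2/\Lambda(r_j)$ are as small as we wish. In each core of generation $j-1$, place $N_j\ge c(r_{j-1}/R_j)^2$ disks of radius $R_j$ and label $v_j$, with centers at least $3R_j$ apart. Their cores have radius $r_j$, and for a suitable choice of $r_j$,
$$m_j\le Cm_{j-1}R_j^2/r_{j-1}^2\le\Lambda(r_j)/j.$$
By Lemma \ref{lemma:mass}, the resulting set $E$ has non-$\sigma$-finite measure. On $E$, the map of Lemma \ref{lemma:map} satisfies $u_f(z,r_j)=u_j+O(1)$, that is,
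$$\log\big(f(z+r_j)-f(z)\big)=\tau_j\log r_j+O(1).$$
Thus $E\subset E_f(\tau,\psi)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:endpoint}]
We use the complete packings of \cite{UT08}, with radii fitted to the gauge as in \cite{Bongers}. Fix $\omega\in\partial B_K$ and give $\overline\disk$ mass $1$. Given a core of radius $r$ and mass $m$, cover almost all of its interior by disjoint closed disks, with radii $R$ so small that $\Lambda(R/2)\ge mR^2/r^2$. Give such a disk the mass $m'=mR^2/r^2$, choose $r'\le R/2$ with $\Lambda(r')=m'$, and assign the label $v=(\omega-1)\log(R/r')$. Its core has radius $r'$, and $m'/r'^2=e^{2p(v)}m/r^2$.

These masses define a probability measure $\nu$ on the set $E$ of points which lie in a core of every generation. The labels lie on one ray, where $p$ is additive. So if $z$ lies in a core of radius $r<1$, Lemma \ref{lemma:map} gives
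\begin{equation}\label{eq:exact}
u_f(z,r)=\frac{\omega-1}2\log\frac{\Lambda(r)}{r^2}+O(1).
\end{equation}
By (\ref{eq:Gamma}), $E\subset W_f(c\Lambda)$ with $c=c(K)>0$.

Let $X\subset E$ have small diameter $\rho>0$, and consider the smallest core containing $X$, say of radius $r$ and mass $m$. Then $X$ meets at least two cores of the next generation. Each disk of that generation whose core meets $X$ therefore has radius at most $2\rho$, and all of these lie in a disk of radius $5\rho$. Hence
$$\nu(X)\le m\min\{1,25\rho^2/r^2\}\le25\Lambda(\rho).$$
Here we used $m=\Lambda(r)$, or else $m=r=1$ and $\rho^2\le\Lambda(\rho)$. As $\nu$ has no atoms, it follows that $\HH^\Lambda(E)\ge1/25$. Applying this construction to $\Lambda/c$ completes the proof.
\end{proof}

For $\Lambda(r)=r^d$ with $d=F_K(\tau)>0$ and the appropriate $\omega$, formula (\ref{eq:exact}) shows that the $\sigma$-finite set $E_f(\tau,0)$ can have positive $\HH^d$ measure. For general $\psi$, we do not determine whether positive measure is possible when the upper limit in Theorem \ref{thm:rates} is positive and finite.

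We end with the two applications.

\begin{proof}[Proof of Corollary \ref{corl:log}]
Since $F_K$ is smooth away from $1$, its maximum on $\{|\tau'-\tau|\le\eps\}$ is $d+\eps|\nabla F_K(\tau)|+O_\tau(\eps^2)$. Take $\eps=\psi(r)/\log\frac1r$. As $\eps^2\log\frac1r\to0$, the function $\Phi(r)$ is comparable to $r^d(\log\frac1r)^{-b|\nabla F_K(\tau)|}$. The gauge $\Lambda$ is reduced near zero, so Theorem \ref{thm:rates} gives the result.
\end{proof}

Examples with positive Riesz capacity at the critical homogeneity were given in \cite{Bongers}. The map $f_K$ provides them for all exponents together, but they cannot occur with bounded error.

\begin{corl}
Let $\tau\in B_K\setminus\{1\}$, $1<q<\infty$ and $2-\beta q=F_K(\tau)$. Then $E_{f_K}^{\lim}(\tau)$ has positive Riesz capacity $\dot C_{\beta,q}$, whereas $\dot C_{\beta,q}(E_f(\tau,0))=0$ for every $K$-quasiconformal map $f$.
\end{corl}

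\begin{proof}
Let $d=F_K(\tau)$, and take $\Lambda(r)=r^d\exp(-\sqrt{\log(1/r)})$ for small $r$. The proof of Theorem \ref{thm:main}(b) gives a probability measure $\nu$ on a compact subset of $E^{\lim}_{f_K}(\tau)$ with $\nu(B(z,r))\le\Lambda(r)$ for all $z$ and all small $r$. Its Wolff potential
$$\int_0^\infty\Big(\frac{\nu(B(z,r))}{r^d}\Big)^{q'-1}\frac{dr}r$$
is bounded, so the capacity is positive by Wolff's inequality \cite[Section 4.5]{AH}. On the other hand, $E_f(\tau,0)$ has $\sigma$-finite $\HH^d$ measure by Corollary \ref{corl:log}, and sets of finite $\HH^{2-\beta q}$ measure have capacity zero \cite[Section 5.1]{AH}.
\end{proof}

\end{document}
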